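# Steady flow between two rotating disks exists at every Reynolds number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the von Kármán–Batchelor boundary value problem for steady viscous flow between two infinite coaxial disks is solvable for all angular velocities and every viscosity. Arbitrary suction, injection and radial stretching of the disks are allowed. The solution can be chosen so that its angular velocity has the least possible number of zeros. The main step is an a priori bound valid for all solutions.

## 1. The problem and the result

Scale the viscosity and the distance between the disks to 1. In cylindrical coordinates with axial variable $x\in[0,1]$, consider the velocity field
$$u_r=\tfrac r2H'(x),\qquad u_{\rm az}=\tfrac r2G(x),\qquad u_x=-H(x).$$
It solves the stationary Navier–Stokes equations, with an axisymmetric pressure, exactly when
$$H''''+HH'''+GG'=0,\qquad G''+HG'-H'G=0. \tag{1}$$
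We prescribe
$$H(j)=h_j,\qquad H'(j)=f_j,\qquad G(j)=g_j\qquad(j=0,1). \tag{2}$$
The classical problem, posed by Batchelor [1] in 1951, has $h_j=f_j=0$. The Reynolds number is proportional to $R=\max|g_j|$. The energy inequality is not available, because the velocity grows linearly in $r$.

**Previous results.** Apart from rigid rotation ($g_0=g_1$) and its perturbations, the existence theorems known to me for the classical problem cover three regimes.

- Hastings [3] and Elcrat [2] treated small $R$.
- McLeod and Parter [5] treated exactly counter-rotating disks, $g_0=-g_1$, for all $R$.
- Kreiss and Parter [4] treated a fixed ratio $g_0/g_1\in(-1,1)$ and sufficiently large $R$. Their solutions have interior zeros of $G$, even when the disks rotate in the same sense.

See [7] for a survey. Solutions are far from unique [4, 9]. For $0\le g_0<g_1$ and large $R$, no solution has monotone $G$ [6]. To my knowledge, existence for general $(g_0,g_1)$ has remained open, even when one disk is at rest.

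**Theorem 1.**

(a) *There is an absolute constant $C$ such that every solution of (1)–(2) satisfies*
$$\max_{[0,1]}\big(|H''|+|G'|\big)\le C\Big(1+\sum_{j=0,1}\big(|h_j|+|f_j|^{1/2}+|g_j|\big)\Big)^3 .$$

(b) *Problem (1)–(2) has a solution for all data in $\mathbb R^6$. For almost all data in $\mathbb R^6$, the number of solutions is finite and odd.*

(c) *If $g_0g_1\ge0$ and $(g_0,g_1)\ne(0,0)$, some solution has $G\neq0$ throughout $(0,1)$. If $g_0g_1<0$, some solution has exactly one zero of $G$.*

**Method.** Our argument has a parallel in the work of Wang, Xie and Zhang [10], who construct $(-1)$-homogeneous flows in a half-space with arbitrarily large swirl forcing. A related positivity appears in Serrin [8]. In [10], swirl contributes a nonnegative term to a Riccati equation. The resulting one-sided bound suffices to construct a barrier for the swirl, and a topological argument gives existence.

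Here we write $H''+iG'=ve^{i\theta}$. Then $M=v'/v$ satisfies
$$M'+M^2+HM=(\theta')^2\ge0, \tag{3}$$
and the right side is generated by the swirl. This inequality, in the form (6) below, goes back to McLeod; see [5, 7]. It shows that $v$ decreases from each disk to its minimum.

The new ingredient is a barrier built on this one-sided information (Lemma 2). It shows that every boundary layer of a rotating fluid over a resting wall pumps fluid away from the wall (Theorem 5). Two such layers therefore cannot face each other, which excludes the main blow-up scenario. The proofs use only elementary ODE theory, Sard's theorem and the Brouwer degree.

## 2. Identities

Solutions of (1) are real analytic. The system is invariant under translations and under

- conjugation, $G\mapsto-G$;
- reflection, $(H,G)(x)\mapsto(-H(-x),G(-x))$;
- scaling, $(H,G)(x)\mapsto(\lambda H(\lambda x),\lambda^2G(\lambda x))$.

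Put
$$F=H',\quad U=-H,\quad W=F+iG,\quad Z=W',\quad D=Z',\quad v=|Z|,\quad \Phi=v^2,\quad E=e^{\int_0^xH}.$$
System (1) is equivalent to
$$D+HZ=V:=\tfrac12W^2+\mu \tag{4}$$
for a real constant $\mu$. Differentiation gives $(ED)'=iEGZ$. We record its components, together with the second equation of (1):
$$(EF'')'=-EGG',\qquad (EG'')'=EGF',\qquad (EG')'=EFG. \tag{5}$$
These imply (3) and
$$(E\Phi')'=2E|D|^2 . \tag{6}$$

Let $\mathcal LN=N''+HN'-FN$ and $\beta=\mu+\frac12|W|^2$. Then $\mathcal LG=0$ and $\mathcal L\beta=\Phi$. For any positive function $N$,
$$\Big(\frac{N'+UN}{N^2}\Big)'=\frac{N\mathcal LN-2N'^2}{N^3}. \tag{7}$$
Where $G>0$, define
$$y=\frac{\beta}{G},\qquad \kappa=\frac{G'+UG}{G^2}.$$
Direct computation gives
$$G^2y'=\operatorname{Im}(\bar ZD),\qquad (EG^2y')'=EG\Phi,\qquad \Big(\frac UG\Big)'=-\frac{G''}{G^2}, \tag{8}$$
$$\kappa'=-\frac{2G'^2}{G^3},\qquad \Big(\frac{y'}G\Big)'=\frac{\Phi}{G^2}+\kappa y'-\frac{4G'y'}{G^2}. \tag{9}$$

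## 3. The layer on a resting wall

In this section $\mu=\frac12$. Where $G>0$ we then have
$$|W-iy|^2=y^2-1,\qquad y\ge1,\qquad G\ge\frac1{2y}. \tag{10}$$

### 3.1 The barrier

Define
$$\chi(y)=\tfrac45\big(e^{5(y-1)/2}-1\big),\qquad B=\tfrac25\kappa+\frac{y'}G-\chi(y)\,v .$$

**Lemma 2.** *On any interval where $G>0$, $v>0$, $v'\le0$, $y'\le0$ and $y\le\frac54$, the function $e^{-5y/2}B$ is nondecreasing.*

*Proof.* Put $t=G'/v\in[-1,1]$ and $z=-Gy'/v\ge0$. By (9) and $\chi'-\frac52\chi=2$,
$$B'-\tfrac52y'B=\frac{v^2}{G^3}P-\chi v',\qquad P=G-\tfrac45t^2-\tfrac52z^2+4tz+2G^2z .$$
It suffices to show $P\ge0$.

Let $s=z-t\ge-1$. Since $Gy'=FF'+(G-y)G'$, we have $sv=-FF'-(G-y+1)G'$. By Cauchy–Schwarz and (10),
$$s^2\le F^2+(G-y+1)^2=2G-1+(y-1)^2 .$$
Hence $G\ge\frac12s^2+\frac{15}{32}$, and $2G^2\ge4G-2\ge2s^2-\frac18$. Substituting $t=z-s$ gives
$$P\ge\big(\tfrac54-s\big)\Big[\tfrac3{10}\big(s+\tfrac54\big)-2z\big(s+\tfrac1{20}\big)\Big]+\tfrac7{10}z^2 . \tag{11}$$

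If $-1\le s\le-\frac1{20}$, the right side is clearly nonnegative.

If $-\frac1{20}\le s\le\frac54$, put $w=s+\frac1{20}$. The quadratic in $z$ in (11) is nonnegative provided $(1.3-w)w^2\le0.21(w+1.2)$. For $w\le0.35$, the left side of this condition is below $0.16$ and the right side exceeds $0.25$. For $w\ge0.35$, the left side is at most $4(1.3)^3/27<0.3255$ and the right side is at least $0.3255$.

If $s\ge\frac54$, then $z\ge s-1\ge\frac14$. So (11) gives
$$P\ge\tfrac15\big(s-\tfrac54\big)\big(s-\tfrac74\big)+\tfrac7{160}\ge-\tfrac1{80}+\tfrac7{160}>0.\qquad\blacksquare$$

### 3.2 Entering the barrier region

In Lemmas 3 and 4 we assume that, for some $0<x_*\le\infty$,
$$H(0)=0,\quad W(0)=0,\quad G>0\text{ on }(0,x_*),\quad \Phi'<0\text{ on }[0,x_*). \tag{A}$$
Then $D(0)=\frac12$ and $F'(0)<0<G'(0)$. Neither $Z$ nor $D$ vanishes on $[0,x_*)$. Choose continuous angles with
$$Z=ve^{i\theta},\qquad D=-|D|e^{i\psi},\qquad \theta(0)\in(\tfrac\pi2,\pi),\qquad\psi(0)=\pi .$$
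Since $\Phi'<0$, the angle $\phi=\theta-\psi$ stays in $(-\frac\pi2,\frac\pi2)$. With $k=|D|/v$,
$$\theta'=k\sin\phi,\qquad \psi'=-\frac Gk\cos\phi,\qquad \phi'=k\sin\phi+\frac Gk\cos\phi . \tag{12}$$
Thus $\psi$ strictly decreases. The angle $\phi$ is initially negative and has at most one zero, after which it is positive. By (8), $y'$ has the sign of $\phi$.

**Lemma 3.** *Assume (A). Suppose that $\phi<0$ on $[0,x_*)$ and that $G''$ vanishes somewhere in $(0,x_*)$. Then there is $c>0$ such that, from the first such zero up to $x_*$,*
$$y\le\tfrac54,\qquad v\le\tfrac58,\qquad \kappa\ge c .$$

*Proof.* Both $\theta$ and $\psi$ decrease, and $\theta<\psi<\theta+\frac\pi2$. So there are points $0<x_1<x_2<x_3<x_4<x_*$ with
$$\theta(x_1)=\tfrac\pi2,\qquad\psi(x_2)=\tfrac\pi2,\qquad\theta(x_3)=0,\qquad\psi(x_4)=0 .$$
They are the first positive zeros of $F'$, $F''$, $G'$ and $G''$, respectively. Write $f=-F=U'$, and denote values at $x_1$ by
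$$A=f,\quad g=G,\quad U_1=U,\quad v_1=v=G',\quad m=F''>0,\quad \delta=-G''>0 .$$
Put $Y=\sqrt{1+A^2}$. Equation (4) at $x_1$ reads
$$2m=Y^2-g^2,\qquad \delta=Ag-U_1v_1 . \tag{13}$$

*Step 1: two consequences of $G''<0$.* By (8), $U/G$ increases from $0$ on $(0,x_4]$. Hence $U>0$ there. Also $FG=G''-UG'<0$ on $(0,x_3]$. Since $E'=-UE$,
$$\int_x^{x_4}EG\le\frac{G(x)}{U(x)}\int_x^{x_4}EU\le \frac{G(x)E(x)}{U(x)}. \tag{14}$$
For $0<x\le x_2$, (5) and (14) give
$$EF''(x)=\int_x^{x_2}EGG'\le \frac{EGG'}{U}(x).$$
So $F'''=UF''-GG'\le0$ on $(0,x_2]$. The same inequality is immediate on $[x_2,x_3]$. Thus $0\le F''\le\frac12$ on $[0,x_1]$, and $F''\le m$ on $[x_1,x_3]$. Multiplying by $F'$ and integrating,
$$f'^2\le A-f\ \text{ on }[0,x_1],\qquad F'^2\le2m(A-f)\ \text{ on }[x_1,x_3]. \tag{15}$$

Next, on $[x_1,x_4]$,
$$mG''+\delta F''=|D(x_1)||D|\sin(\psi-\psi(x_1))\le0,$$
so $mG'+\delta F'\le mv_1$ there. Integrate this inequality against $w=EG/E(x_1)$ over $[x_1,x_4]$. By (5) and $F''(x_4)<0$, we have $\int wF'=\delta$ and $\int wG'\ge m$. With (14) we get $m^2+\delta^2\le mv_1g/U_1$. Therefore
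$$\frac{U_1\delta}{gv_1}\le\frac12 . \tag{16}$$

*Step 2: estimates at $x_1$.* On $[0,x_1]$ write $f=A(2s-s^2)$, where $s$ increases from $0$ to $1$. By (15), $s'\le1/(2\sqrt A)$. Hence
$$x\ge2\sqrt A\,s,\qquad x_1-x\ge2\sqrt A\,(1-s). \tag{17}$$
Since $df=2A(1-s)\,ds$, it follows that
$$U_1=\int_0^{x_1}(x_1-x)\,df\ge\tfrac43A^{3/2},\qquad Ax_1-U_1=\int_0^{x_1}x\,df\ge\tfrac23A^{3/2}. \tag{18}$$
By (5) and the decrease of $E$, we have $-G''(x)\ge\int_0^xG\,df$. By concavity, $G\ge gx/x_1$. So
$$g-v_1x_1=\int_0^{x_1}x(-G'')\,dx\ge g\int_0^{x_1}\frac{x(x_1^2-x^2)}{2x_1}\,df .$$
With $\zeta=x_1-x$, the last integrand is $\frac12\big(x\zeta+\frac{x^2\zeta}{x+\zeta}\big)$, which increases in both $x$ and $\zeta$. By (17) it is at least $2As(1-s^2)$. Therefore
$$v_1x_1\le g(1-K),\qquad K:=\tfrac7{15}A^2 .$$
In particular $K<1$. Together with (18) and $x_1\ge2\sqrt A$, this gives
$$v_1^2\le\frac{g^2}{4A},\qquad U_1g\ge\Lambda v_1,\qquad \Lambda:=\frac{8A^2}{3(1-K)} . \tag{19}$$
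By (13), it also gives $\delta\ge (g/x_1)(Ax_1-U_1+KU_1)$. Insert this in (16), and use (18) and $g<Y$:
$$\frac12\ge\frac{U_1(Ax_1-U_1+KU_1)}{g(1-K)}\ge\frac{8A^3(1+2K)}{9\,Y(1-K)} .$$
The last expression increases with $A$ and exceeds $0.52$ at $A^2=0.52$. Hence
$$A^2<0.52,\qquad Y<\tfrac54,\qquad\Lambda<2 . \tag{20}$$

By (15) and (19), $v(x_3)^2\le2mA$ and $v(x_3)^2\le g^2/(4A)$. Thus
$$4v(x_3)^2\le(A^{-1}+4A)\,v(x_3)^2\le2m+g^2=Y^2 .$$
This proves $v\le\frac58$ on $[x_3,x_*)$.

*Step 3: $B$ is positive at some point.* The function $1+F^2-G^2=2(F''-UF')$ is positive at $x_1$ and negative at $x_2$. Let $\bar x\in(x_1,x_2)$ be a zero. At $\bar x$ we have $y=G\in[1,Y]$ and
$$G^2B=\tfrac25(G'+UG)-fF'-\chi(G)G^2v .$$
We estimate the first two terms at $\bar x$. Since $(G'+UG)'=2UG'\ge2(U_1/g)GG'$ on $[x_1,\bar x]$,
$$G'+UG\ge v_1+U_1G^2/g .$$
By (15), (18) and $f\sqrt{A-f}\le\frac{2}{3\sqrt3}A^{3/2}$,
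$$fF'\le\frac{U_1gq}{\sqrt{12}},\qquad q:=\frac{\sqrt{2m}}g .$$
By (13), $g^{-2}=(1+q^2)/Y^2$. Hence
$$G^2B\ge\tfrac25v_1+U_1g\Big[\frac{2G^2}{5Y^2}(1+q^2)-\frac q{\sqrt{12}}\Big]-\chi(G)G^2v_1 .$$
Minimizing over $q$, the bracket is at least $\frac{2G^2}{5Y^2}-\frac{5Y^2}{96G^2}$, which is positive. By (19),
$$\frac{G^2B}{v_1}\ge\frac25+\Lambda\Big(\frac{2G^2}{5Y^2}-\frac{5Y^2}{96G^2}\Big)-\chi(G)G^2 . \tag{21}$$
Regard the right side as a function of $G^2\in[1,Y^2]$. By (20), the middle term has derivative less than $1$, while $\chi(G)G^2$ has derivative at least $1$. So the minimum is at $G=Y$.

The function $t\mapsto\chi(\sqrt{1+t})$ is convex, vanishes at $0$, and is less than $0.7$ at $t=\frac9{16}$. Hence $\chi(Y)\le\frac54A^2$. Using $\Lambda\ge\frac83A^2(1+K)$, the right side of (21) is at least
$$\tfrac25+\tfrac{167}{180}A^2\big(1+\tfrac7{15}A^2\big)-\tfrac54A^2(1+A^2)\ \ge\ 0.4-0.323A^2-0.818A^4 .$$
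By (20) this exceeds $0.01$. So $B(\bar x)>0$.

Finally, $y\le y(\bar x)<\frac54$ on $[\bar x,x_*)$. Lemma 2 gives $\frac25\kappa\ge B\ge e^{-5/8}B(\bar x)>0$ there. ∎

**Lemma 4.** *Assume (A) and $\liminf_{x\to x_*}G=0$. Then $F'<0$ on $[0,x_*)$.*

*Proof.* By (10), $y$ is unbounded near $x_*$. So $\phi$ has a zero $p\in(0,x_*)$, and $y$ increases to $\infty$ on $(p,x_*)$. On this interval,
$$\theta(p)<\theta<\psi+\tfrac\pi2<\theta(p)+\tfrac\pi2 .$$
If $\theta(p)>\frac\pi2$, then $\theta\in(\frac\pi2,\frac{3\pi}2)$ on all of $[0,x_*)$, which is the assertion. If $0\le\theta(p)\le\frac\pi2$, then $G'>0$ after $p$, contrary to the hypothesis.

Suppose $\theta(p)<0$. Then $\psi(p)<0$, so Lemma 3 applies on $[0,p)$. It gives $y(p)\le\frac54$ and $v(p)\le\frac58$. By (8) and (10),
$$\int_p^{x_*}\operatorname{Im}(\bar ZD)=\int_p^{x_*}G^2y'\ge\int_{5/4}^\infty\frac{dy}{4y^2}=\frac15 . \tag{22}$$
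Put $\Delta(x)=Z(p)-Z(x)=\int_p^x|D|e^{i\psi}$. For $p\le s\le x$,
$$\psi(x)\le\psi(s)\le\theta(x)<\psi(x)+\tfrac\pi2 .$$
Hence $\operatorname{Im}(\bar\Delta D)\ge0$ and $\operatorname{Re}(\bar\Delta Z)\ge0$. The second inequality gives $|\Delta|^2+|Z|^2\le v(p)^2$. The first then gives
$$\int_p^x\operatorname{Im}(\bar ZD)\le\int_p^x\operatorname{Im}\big(\overline{Z(p)}D\big)=\operatorname{Im}(\bar\Delta Z)(x)\le\tfrac12v(p)^2\le\tfrac{25}{128}<\tfrac15 .$$
This contradicts (22). ∎

### 3.3 The direction of pumping

**Theorem 5.** *Consider a solution on $[0,\infty)$ with $\mu=\frac12$, $H(0)=0$, $W(0)=0$ and $v$ nonincreasing. Up to conjugation, $G>0$ on $(0,\infty)$. Moreover, as $x\to\infty$,*
$$W\to i,\qquad Z\to0,\qquad U\to U_\infty\in(0,\infty).$$

*Proof.* Since $D(0)\ne0$, analyticity and (6) give $\Phi'<0$ everywhere. If $G\equiv0$, then $EF''=\frac12$. This forces $F'<0$, hence $E\le1$ and $F''\ge\frac12$, which is absurd. So we may assume $G'(0)>0$. Let $x_*\le\infty$ be the first positive zero of $G$. Then (A) holds.

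*Step 1: $x_*=\infty$ and $\liminf_{x\to\infty}G>0$.* Otherwise Lemma 4 applies, and the first zero $x_1\le\infty$ of $F'$ satisfies $x_1\ge x_*$. On $(0,x_1)$ we have $F<0$ and $E\le1$. By (5), $EG''$ is negative and decreasing on $(0,x_*)$. So $x_*<\infty$, and $G$ has exactly one critical point $p\in(0,x_*)$.

Let $x\in(x_*,x_1)$, and suppose $G''<0$ on $[p,x)$. Then $G'G''>0$ on $(p,x)$, so $\Phi'<0$ forces $F''>0$ there. Hence $\lambda=F'/F$ is positive and decreasing on $(p,x)$. Since $FG$ changes sign only at $x_*$, from negative to positive,
$$EG''(x)-EG''(p)=\int_p^x\lambda EFG\le\lambda(x_*)\int_p^xEFG=\lambda(x_*)\,EG'(x)<0 .$$
By continuity, $EG''\le EG''(p)<0$ on all of $[p,x_1)$. If $x_1<\infty$, then $\Phi'(x_1)=2G'G''>0$. If $x_1=\infty$, then $G'$ is unbounded. Both are impossible.

*Step 2: Lemma 3 applies.* If $\phi$ became positive, (12) would give $\phi'\ge2\sqrt{G\sin\phi\cos\phi}$. By Step 1, $\phi$ would then reach $\frac\pi2$ at a finite point. So $\phi<0$ everywhere. Thus $y$ decreases, and $W$ is bounded by (10).

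Suppose $G''<0$ on $(0,\infty)$. Then $G'>0$, since $G$ is positive and strictly concave, and $U>0$ by (8). If $F''\le0$ somewhere, then $F'''=UF''-GG'<0$ from there on, and $F$ is unbounded. If $F''>0$ everywhere, boundedness of $F$ gives $F'<0$. Then (5) and $E\le1$ give $G'\to-\infty$. Both are impossible, so $G''$ has a positive zero.

*Step 3: the limit.* By Lemma 3 and (9), $\kappa$ decreases to a positive limit. Hence $U=\kappa G-G'/G$ is bounded at infinity, and so is $D$, by (4). Any sequence of translates tending to infinity therefore has a subsequence converging to a solution on $\mathbb R$ with constant $v$ and bounded $W$.

By (6), this limit has $D=0$, hence $Z=0$. By (4) it has $W=i$. Thus $W\to i$, $Z\to0$, and $U\to\lim\kappa>0$. ∎

## 4. Proof of Theorem 1(a)

Suppose the estimate fails along a sequence of solutions. We omit the sequence index and pass to subsequences freely. Put $L=(\max v)^{1/3}\to\infty$, and rescale with $\lambda=1/L$. We obtain solutions on $[0,L]$ with $\max v=1$ and
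$$H\to0,\qquad F\to0,\qquad LG\to0\qquad\text{at both endpoints.} \tag{23}$$
By (6), there is a point $x_m$ such that $v$ is nonincreasing on $[0,x_m]$ and nondecreasing on $[x_m,L]$. After a reflection, $v(0)=1$.

Integrating (4) over $[0,1]$ shows that $\mu$ is bounded, so we may assume $\mu\to\mu_\infty$. Integrating (4) over a unit interval containing $x$ gives $|V(x)|\le C(1+|H(x)|+|W(x)|)$. Hence
$$|W|^2+|D|\le C(1+|H|)\quad\text{on }[0,L]. \tag{24}$$
The solutions converge smoothly on bounded intervals to a solution on $[0,\infty)$, the *left limit*. Their reflections about $L/2$ converge to the *right limit*. Both limits have $H(0)=0$, $W(0)=0$ and $D(0)=\mu_\infty$.

### Case 1: $\mu_\infty>0$

Here we do not use $v(0)=1$. Rescale by bounded factors so that $\mu=\frac12$, and reflect so that $x_m\to\infty$. Theorem 5 applies to the left limit. After conjugation, that limit has $W\to i$, $Z\to0$ and $U\to U_\infty>0$.

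If $L-x_m$ stayed bounded, monotonicity of $v$ on $[0,x_m]$ would force the right limit to have $Z=0$ on a half-line. By analyticity this contradicts $D(0)\neq0$. So $L-x_m\to\infty$, and Theorem 5 applies to the right limit too.

Given a small $\varepsilon>0$, we can therefore fix $X$ such that, far along the sequence,
$$v\le\varepsilon\text{ on }[X,L-X],\qquad |W(X)-i|+|U(X)-U_\infty|\le\varepsilon,\qquad U(L-X)<0 .$$
Let $[X,X']\subset[X,L-X]$ be the maximal interval on which $|W-i|\le\frac18$ and $|U|\le U_\infty+1$. Integrating (4) over unit subintervals of $[X,L-X]$ gives $V=O(\varepsilon)$ on $[X,X']$. Hence $W=i+O(\varepsilon)$ there. All constants depend only on $U_\infty$.

Put
$$N=\beta-\tfrac34G=\tfrac12\big(|W-\tfrac34i|^2+\tfrac7{16}\big),\qquad S=\frac{N'+UN}{N^2}.$$
On $[X,X']$ we have $|W-\frac34i|\le\frac38$, so
$$2N'^2\le2|W-\tfrac34i|^2\Phi\le N\Phi=N\mathcal LN .$$
By (7), $S$ is nondecreasing there. By (9), $\kappa$ is nonincreasing. Since $S=4U+O(\varepsilon)$ and $\kappa=U+O(\varepsilon)$, we get $U=U_\infty+O(\varepsilon)$ on $[X,X']$. For small $\varepsilon$ this forces $X'=L-X$ and $U(L-X)>0$, a contradiction.

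### Case 2: $\mu_\infty<0$

**Claim.** *If the left limit has $\Phi'(0)<0$, then $\liminf H(x_m)>0$.*

In the limit, $\Phi'(0)=2\mu_\infty F'(0)$, so $F'(0)>0$. Fix $b>0$ such that the limit has $F'>0$ and $\Phi'<0$ on $[0,b]$. Far along the sequence, $x_m>b$ and $H(b),F(b)\ge c>0$. If $F'>0$ on $[b,x_m)$, the claim follows. Otherwise let $x_1\in(b,x_m)$ be the first zero of $F'$.

On $[b,x_1)$ we have $H,F,F'>0$. Suppose $G'G''>0$ at a point of this interval. Then $FG=G''+HG'$ shows that $G,G',G''$ have the same sign there. By (5) this persists up to $x_1$, giving $\Phi'(x_1)>0$, which is false. Therefore $G'G''\le0$ on $[b,x_1]$, and
$$v(x_1)=|G'(x_1)|\le|G'(b)| .$$

Moreover, $G'(0)=O(|G(0)|)$. Otherwise a subsequence of $G/G'(0)$ converges to the solution $\gamma$ of the limiting equation $\mathcal L\gamma=0$ with $\gamma(0)=0$ and $\gamma'(0)=1$. This solution satisfies the last two identities in (5), and $\gamma''(0)=0$. So $\gamma'\gamma''(b)>0$, contradicting $G'G''(b)\le0$.

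By (23) and the linear equation for $G$, it follows that $G'(b)=o(1/L)$. Hence $v=o(1/L)$ on $[x_1,x_m]$, and $F\ge c-o(1)>0$ on $[b,x_m]$. This proves the claim. Its proof did not use $v(0)=1$, so it also applies after reflection.

If either limit has $\Phi'(0)\ge0$, then it has $\Phi'>0$ on $(0,\infty)$, by (6) and $D(0)\ne0$. This is impossible for the left limit, which has its maximum at $0$. So $\liminf H(x_m)>0$.

If the right limit has $\Phi'(0)<0$, the reflected claim gives $\limsup H(x_m)<0$. Otherwise $L-x_m\to0$, and so $H(x_m)\to0$. Both alternatives are contradictions.

### Case 3: $\mu_\infty=0$

The left limit has $\Phi'(0)=0$ and $\Phi\le\Phi(0)=1$. By (6), it has $D\equiv0$. Then $(ED)'=iEGZ$ gives $G\equiv0$. So $Z(0)\to-1$ or $Z(0)\to1$.

**Case 3a: $Z(0)\to-1$.** We use only this, $v\le1$, $\mu\to0$, (23) and (24). The left limit is $U=x^2/2$, $G=0$.

Let $[0,X]$ be the maximal interval on which $|Z+1|\le\frac12$. Then $X\to\infty$, and $U''\ge\frac12$ on $[0,X]$. So eventually $U\ge x^2/5$ on $[4,X]$, and $U'(X)\to\infty$. Since $|U''|\le1$ and $U(L)\to0$, we have $X+1<L$, and $U\ge X^2/5$ on $[X,X+1]$. In particular $|Z(X)+1|=\frac12$.

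On $[4,X+1]$ put $\tau=G/U$. There $U\ge3$, and
$$\tau'=\frac{G''}{U^2},\qquad D'=U(D+i\tau Z).$$
Wherever $|D|>2|\tau|$, we have $|D|'\ge\frac12U|D|>2|\tau'|$. So the inequality $|D|>2|\tau|$ persists once it holds. If it holds at $x\in[4,X]$, then (24) gives
$$2|\tau(x)|<|D(x)|\le e^{-X^2/10}|D(X+1)|\le\eta:=CX^2e^{-X^2/10}. \tag{25}$$

Let $p$ be the infimum of such $x$, with $p=X$ if there are none. On $[4,p)$ we have $|\tau'|\le50x^{-4}|\tau|$. Hence $\frac12|\tau(4)|\le|\tau|\le2|\tau(4)|$ on $[4,p]$. Thus $|D|\le4|\tau(4)|+\eta$ on $[4,X]$. Since $|Z(X)-Z(4)|\ge\frac12-o(1)$, eventually
$$|\tau(4)|\ge\frac1{10X}\ge\frac1{10L}. \tag{26}$$
If $p<X$, then (25) gives $|\tau(4)|\le\eta$, contradicting (26). So $p=X$, and $|G''|\le4|\tau(4)|$ on $[4,X]$.

The functions $G/\tau(4)$ solve $\gamma''=U\gamma'+F\gamma$. Their values and second derivatives at $4$ are bounded, hence so are their first derivatives. They therefore converge along a subsequence to a solution of
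$$\gamma''-\tfrac12x^2\gamma'+x\gamma=0,\qquad\gamma(4)=8,\qquad|\gamma''|\le4\text{ on }[4,\infty).$$
By (23) and (26), $\gamma(0)=0$. The Taylor coefficients of this entire function satisfy $a_0=a_2=0$, $a_1\ne0$ and
$$(k+3)(k+2)\,a_{k+3}=\big(\tfrac k2-1\big)a_k .$$
So $a_4=-a_1/24$, and $a_4,a_7,a_{10},\dots$ all have the same sign. Therefore $|\gamma''|\ge|a_1|x^2/2$ for $x\ge0$, a contradiction.

**Case 3b: $Z(0)\to1$.** The left limit is $H=x^2/2$, $G=0$, and $\Phi'(0)\to0$. Choose positive numbers $\epsilon\to0$ with $|\Phi'(0)|\le\epsilon^2$. Let $[0,X]$ be the maximal interval on which $H\ge-1$ and $\Phi\ge1-\epsilon$. We first prove:

(∗) *If $p\in[0,X]$ and $H(p)$ is bounded along the sequence, then a subsequence of the translates by $p$ converges to $H=\frac12(x-x_0)^2$, $G=0$, for some $x_0$.*

For bounded $p$ this is clear. If $p\to\infty$, then (24) bounds the Cauchy data at $p$. The limit on $(-\infty,0]$ has $\Phi\equiv1$, $\mu=0$ and $H\ge-1$. As before, $D\equiv0$, $G\equiv0$ and $F'\equiv\pm1$. The bound $H\ge-1$ selects the plus sign, and (4) gives $H=F^2/2$. This proves (∗).

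Eventually, then,
$$\int_{p-1}^pH\ge\tfrac1{25}\qquad\text{for all }p\in[1,X].$$
Indeed, consider any sequence of such points $p$. If $H(p)$ is bounded, (∗) gives a limiting integral of at least $\frac1{24}$. If $H(p)\to\infty$, the bound $|H'|\le C\sqrt{1+|H|}$ from (24) makes the integral tend to infinity.

Hence $\int_0^XE^{-1}\le C$. By (6), $\Phi'\ge-\epsilon^2/E$, so $\Phi(X)\ge1-C\epsilon^2>1-\epsilon$. By (∗), also $H(X)>-1$ eventually. Thus $X=L$.

Applying (∗) at $p=L$ gives $Z(L)\to1$. Reflection changes the sign of $Z$, so the reflected sequence falls under Case 3a. This contradiction completes the proof of (a). ∎

## 5. Proof of Theorem 1(b) and (c)

Let $\mathcal O\subset\mathbb R^6$ be the open set of Cauchy data $\xi=(H,H',H'',H''',G,G')(\frac12)$ whose solution exists on $[0,1]$. Let $\Theta:\mathcal O\to\mathbb R^6$ be the smooth map sending $\xi$ to the six boundary values (2).

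By (a) and (4), solutions with bounded boundary values are bounded in every $C^k[0,1]$. So $\Theta$ is proper, and its Brouwer degree does not depend on the target value.

The point $\xi=0$ is a nondegenerate zero of $\Theta$, since the linearized system is $H''''=G''=0$. Hence $\mathcal S=\Theta^{-1}(0)\setminus\{0\}$ is compact.

Every solution in $\mathcal S$ has $G\not\equiv0$. Indeed, if $G\equiv0$, then $EH'''$ is constant. By Rolle's theorem this constant is zero, and so $H\equiv0$.

Conjugation, reflection about $\frac12$, and their product each act as linear involutions $\sigma$ on Cauchy data and $\sigma'$ on boundary data, with $\Theta\sigma=\sigma'\Theta$. We use the following standard fact.

**Parity.** *Let $\mathcal K\subset\mathcal S$ be relatively open and closed, $\sigma$-invariant, and free of fixed points of $\sigma$. Then the local degree of $\Theta$ around $\mathcal K$ is even.*

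To see this, take an invariant isolating neighbourhood of $\mathcal K$ without fixed points. Perturb $\Theta$ to $\Theta(\xi)+c+T(\xi-\sigma\xi)$, where $\sigma'c=c$ and $T$ is linear with $\sigma'T=-T$. These maps are equivariant. Their derivative in $(c,T)$ is surjective, because $\xi\neq\sigma\xi$. By Sard's theorem, $0$ is a regular value for some arbitrarily small $(c,T)$. The zeros then occur in pairs.

**Proof of (b).** Conjugation has no fixed point in $\mathcal S$. So $\deg\Theta$ is odd, and $\Theta$ is onto. Every regular value has a finite, odd number of preimages. ∎

For (c) we need one more lemma.

**Lemma 6.** *No solution in $\mathcal S$ satisfies $H(1-x)=-H(x)$, $G(1-x)=\pm G(x)$ and $G>0$ on $(0,\frac12)$.*

*Proof.* Such a solution has $H(\frac12)=0$ and $\Phi'(\frac12)=0$. Also $D\not\equiv0$, since otherwise $G$ would be linear and hence zero. By (6), $\Phi'<0$ on $[0,\frac12)$. In particular $\mu F'(0)<0$.

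Suppose $\mu<0$. Then $F'(0)>0$, and $H(\frac12)=0$ forces a first zero $x_1<\frac12$ of $F'$. By (5), $G'(x_1)>0$ and $G''(x_1)>0$. So $\Phi'(x_1)>0$, a contradiction.

Suppose $\mu>0$. Rescale to $\mu=\frac12$, and let $x_*$ be the midpoint. Then (A) holds.

If $G$ is odd about $x_*$, Lemma 4 gives $F'<0$ on $[0,x_*)$. This contradicts $H(x_*)=0$.

If $G$ is even about $x_*$, then $G'(x_*)=0$, so $G(x_*)>0$ and $y'(x_*)=\kappa(x_*)=0$. By (8), $y'<0$ on $(0,x_*)$, so $\phi<0$. Also $U/G$ tends to $0$ at both ends, so $G''$ vanishes in between, by (8). Lemma 3 now gives $\kappa(x_*)>0$, a contradiction. ∎

**Proof of (c).** First let $g_0g_1\ne0$. By conjugation we may assume $g_0>0$. Let $Q_\pm\subset\mathbb R^6$ be the connected open set of data with $g_0>0$ and $\pm g_1>0$.

The zeros of a nontrivial $G$ are simple, so their number is locally constant on $\Theta^{-1}(Q_\pm)$. Let $\mathcal O_+$ be the part of $\Theta^{-1}(Q_+)$ where $G$ has no zero. Let $\mathcal O_-$ be the part of $\Theta^{-1}(Q_-)$ where $G$ has exactly one. Each map $\Theta:\mathcal O_\pm\to Q_\pm$ is proper. It suffices to show that its degree is odd, and we compute it at data close to $0$.

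All preimages of such data lie near $\{0\}\cup\mathcal S$. There is exactly one near $0$. For it, the equation $\mathcal LG=0$ has small coefficients, so $G$ has at most one zero. This preimage lies in $\mathcal O_\pm$ and contributes $1$ or $-1$.

Partition $\mathcal S$ by the sign pattern of $G$ on $(0,1)$. All zeros, including those at the endpoints, are simple. So this is a finite partition into relatively open and closed sets. For a nearby solution with data in $Q_\pm$, the interior zeros persist. An extra zero appears near an endpoint exactly when the prescribed sign there differs from the adjacent sign in the pattern.

For $Q_+$, the preimages near $\mathcal S$ that lie in $\mathcal O_+$ are therefore exactly those near the pattern $(+)$. This part of $\mathcal S$ is invariant under reflection.

For $Q_-$, they are exactly those near the patterns $(+)$, $(-)$ and $(+,-)$. The union of these parts is invariant under reflection composed with conjugation.

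In both cases Lemma 6 shows that the involution has no fixed point in the relevant part of $\mathcal S$. By parity, that part contributes an even number. So the degree is odd, and (c) holds when $g_0g_1\ne0$.

If exactly one $g_j$ vanishes, approximate by data with $g_0g_1>0$ and use properness. The limiting $G$ is nontrivial and does not change sign. Its zeros are simple, so it has none in $(0,1)$. ∎
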